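# Proper Combinators of Order Two: Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper combinator rearranges its arguments without introducing constants, and its order is the number of arguments it takes. Combinators of order at most two cannot generate the λ-calculus. Statman conjectured that their word problem is decidable, a question raised in 1989 that is Problem 7 in the TLCA list of open problems.

We refute the conjecture, treating both arguments and storage as stacks, as the Functional Machine Calculus also does. There are three results. First, a single operand can hold both a counter and a read-only program, which leaves the argument stack free for sequential composition. Second, three combinators of order two, namely $\mathsf K$, $\mathsf T$ and one more, compute every partial recursive function. Third, their word problem is $\Sigma^0_1$-complete for βη-conversion, and is undecidable modulo every consistent λ-theory.

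## 1 Introduction

The usual way to show that a functional language has an undecidable equality is to implement the λ-calculus in it. For a language too weak to do this, one may hope for a decision procedure. Proper combinators give a natural scale on which to look for the boundary. The combinator $\mathsf S$ takes three arguments, and together with $\mathsf K$ it generates every closed λ-term. Legrand [5] showed that no set of proper combinators taking at most two arguments does so.

Statman asked whether βη-equality is decidable for applicative combinations of these weaker combinators, and conjectured that it is, even when all of them are taken together [9, 12]. The problem is decidable at order one. Statman proved decidability for the Lark, $\mathsf L\,x\,y\to x\,(y\,y)$, which already provides fixed points [9]. He later extended this to systems consisting of all co-compositors and finitely many instances of compositors [10]. We know of no later solution to the general problem. In this paper we show that the conjecture is false.

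A related stack-machine view appears in the Functional Machine Calculus (FMC) of Heijltjes [3], as analysed by Barrett, Heijltjes and McCusker [2]. It builds on Krivine's machine [4], where application pushes and abstraction pops. Its central observation is that storage is a further stack of the same kind as the argument stack, and that programs are stack transformers which compose in sequence. Similarly, in our setting a chain of partial applications behaves as a stack, so additional storage can be placed inside an operand. The FMC offers a way to read the construction, but the proofs use only the reduction rules of the combinators.

Several ingredients are standard. Returning a value to a continuation goes back at least to Plotkin [7], and the coding of registers by prime powers is Minsky's [6]. Recursion by passing a program to itself underlies the usual fixed point combinators, and inseparability is the familiar route to undecidability of all λ-theories [1]. Statman [11] also studied terms with two bound variables, a larger class in which closed subterms may occur under abstractions. What is new here is a way to obtain recursion and case distinction when right-hand sides contain no constants at all.

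Why should this be possible? A closed normal form over combinators of order two is a chain $C_1(C_2(\cdots C_k))$. Reduction cannot detach the head of a partial application, so only $C_k$ is available for building new chains. A combinator sees two such operands and nothing else, and a looping computation seems to have nowhere to keep its program.

The answer is that the program never has to be built, only read. We store it as a chain underneath a counter, from where self-application retrieves it. Each instruction in the chain has two behaviours: given a counter it executes, and given the program it exposes the rest of the chain. The last symbol of the chain is the one constructor that the computation needs.

## 2 Combinators as stack transformers

**Definition 1.** A *proper combinator* of *order* $n$ is a constant $C$ with a rule $C\,x_1\cdots x_n\to X$, where $X$ is built from $x_1,\dots,x_n$ by application alone. *Weak reduction* is the closure of these rules under substitution and contexts, and $\twoheadrightarrow$ is its reflexive-transitive closure.

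We identify $C$ with $\lambda x_1\dots x_n.X$, so that a weak step is a sequence of β-steps. A *λ-theory* is a congruence on λ-terms containing β-conversion. It is *consistent* if it does not equate all terms. The *word problem* for a set of combinators, modulo a theory, asks whether two applicative combinations of its members are equal in that theory. Statman's conjecture concerns βη-conversion.

We use two fixed combinators of order two:
$$\mathsf K\,x\,y\to x\qquad\qquad \mathsf T\,x\,y\to y\,x .$$
We write $\mathsf K^rM$ for $\mathsf K(\mathsf K(\cdots(\mathsf K\,M)))$ with $r$ occurrences of $\mathsf K$, and $M\,Z^{[r]}$ for $M$ applied to $r$ copies of $Z$. Then
$$(\mathsf K^rM)\,Z_1\cdots Z_s\twoheadrightarrow \mathsf K^{r-s}M\qquad(s\le r).\tag{1}$$

In FMC notation, a combinator with rule $C\,x\,y\to h\,X_1\cdots X_m$, where $h$ is $x$ or $y$, is the term
$$\langle x\rangle.\,\langle y\rangle.\,[X_m]\dots[X_1].\,h .$$
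It pops twice, pushes $m$ times, and passes control to one of its operands. Both characteristic features of the FMC have a counterpart in this fragment.

**Locations.** A chain is a stack of cells. Partial application pushes a cell, and applying the chain to an argument pops one. A $\mathsf K$-cell discards the argument, and a $\mathsf T$-cell hands it the remaining chain.

**Sequencing.** We regard $\mathsf T\,M$ as a finished computation with result $M$, like the FMC term $[M].\star$. If $F\twoheadrightarrow\mathsf T\,M$ then $F\,G\twoheadrightarrow G\,M$, so pushing $G$ schedules it to run after $F$.

**Lemma 2.** For all terms $B,C,M$ and all $p,q\ge0$:

1. $\mathsf T\,B\,(\mathsf T\,C)\twoheadrightarrow B\,C$;
2. $\mathsf T\,\mathsf T\,\mathsf T^{[p]}\,(\mathsf T\,M)\,\mathsf T^{[q]}\twoheadrightarrow \mathsf T\,M$.

*Proof.* For the first, $\mathsf T\,B\,(\mathsf T\,C)\to\mathsf T\,C\,B\to B\,C$. For the second, use $\mathsf T\,\mathsf T\,\mathsf T\to\mathsf T\,\mathsf T$, then $\mathsf T\,\mathsf T\,(\mathsf T\,M)\to\mathsf T\,M\,\mathsf T$, and then $\mathsf T\,M\,\mathsf T\to\mathsf T\,M$ repeatedly. ∎

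**Example 3.** Let $a=\mathsf K\,Q$, $b=\mathsf T\,a$ and $c=\mathsf T\,b$. Thus $c$ is a stack of two $\mathsf T$-cells above a stored term $Q$. Self-application pops both copies in step and retrieves $Q$:
$$c\,c\to c\,b\to b\,b\to b\,a\to a\,a\to Q .$$

## 3 Sequential programs

Our source language has recursive transformers of a single counter, composed in sequence.

**Definition 4.** A *program* is a list of equations, one for each of the names $f_1,\dots,f_N$, of the forms
$$f_i=\mathsf{id}\qquad f_i=\mathsf{succ}\qquad f_i=\mathsf{pred}\qquad f_i=f_j\,;f_k\qquad f_i=\mathsf{if}\ f_l\ \mathsf{then}\ f_j\ \mathsf{else}\ f_k .$$
*Evaluation* $f_i(n)\Downarrow m$ on natural numbers is the least relation closed under the following rules.

- In the first three cases, $m$ is respectively $n$, $n+1$ and $\max(n-1,0)$.
- For a composition, $f_i(n)\Downarrow m$ if $f_j(n)\Downarrow p$ and $f_k(p)\Downarrow m$.
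- For a conditional, $f_i(n)\Downarrow m$ if $f_l(n)\Downarrow p$ and either $p>0$ and $f_j(n)\Downarrow m$, or $p=0$ and $f_k(n)\Downarrow m$.

Evaluation is deterministic. We say that $f_i(n)$ *diverges* if it evaluates to no number. Nested expressions may be used freely, since their subexpressions can be given names.

**Example 5.** The equation
$$\mathit{double}=\mathsf{if}\ \mathsf{id}\ \mathsf{then}\ (\mathsf{pred}\,;\mathit{double}\,;\mathsf{succ}\,;\mathsf{succ})\ \mathsf{else}\ \mathsf{id}$$
computes $n\mapsto 2n$. It empties the counter while accumulating pending compositions, and these then refill it.

**Proposition 6.** For every partial recursive function $\varphi:\mathbb N\rightharpoonup\mathbb N$ there is a program such that $f_1(n)\Downarrow m$ if and only if $\varphi(n)=m$.

The proof is a standard simulation of register machines, given in Appendix A.

## 4 The store

Fix a program with $N$ equations. We compile it into one combinator $\mathsf A$ of order two. For now we fix only the shape of its rule,
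$$\mathsf A\,x\,y\;\to\; y\;X_1\;x\;X_2\;X_3\;X_4\,,\tag{2}$$
where $X_1,\dots,X_4$ are applicative terms in $x$ and $y$. Lemmata 8–11 hold for every choice of these four terms, so we may use them to make the choice without circularity. The proofs for this section are in Appendix B.

**Definition 7.** Put $F_{N+2}=\mathsf T$, and for $i=N+1,\dots,0$ put
$$t_i=\mathsf K^{14+i}F_{i+1}\qquad\qquad F_i=\mathsf A\,t_i .$$
The *store* $Q$ and the *numerals* $\overline n$ are
$$Q=\mathsf K\,F_0\qquad\qquad \overline 0=\mathsf K\,Q\qquad\qquad\overline{n+1}=\mathsf T\,\overline n .$$

The terms $F_1,\dots,F_N$ will implement $f_1,\dots,f_N$, while $F_0$ and $F_{N+1}$ are auxiliary. A numeral is a counter placed on top of the whole store. The first two lemmata describe how these chains respond to arguments.

**Lemma 8 (Cells).** For $0\le i\le N+1$:

1. $F_i\,(\mathsf K^rM)\twoheadrightarrow\mathsf K^{r-5}M$ for all $M$ and $r\ge5$;
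2. $F_i\,Q\twoheadrightarrow\mathsf K^{6+i}F_{i+1}$.

**Lemma 9 (Numerals).** For all $n$ we have $\overline n\;\overline n\twoheadrightarrow Q$. For all terms $M,M',Z$,
$$\overline n\;(\mathsf K^3M)\;Z\;(\mathsf K^5M')\twoheadrightarrow\begin{cases}M&\text{if }n>0\\ M'&\text{if }n=0.\end{cases}$$

By Lemma 8, applying the store to itself repeatedly walks down the chain. By Lemma 9, any numeral supplies the store. Hence constants can be replaced by terms in $y$ alone. For $1\le j\le N+2$ and $0\le r\le j+5$, define the *reader*
$$\mathsf{rd}_{r,j}=(y\,y)\,(y\,y)^{[p]}\qquad\text{where}\qquad p=1-r+\sum_{i=0}^{j-1}(i+7).$$
We abbreviate $\mathsf{rd}_{r,N+2}$ to $\tau_r$. It will read $\mathsf K^r\mathsf T$.

**Lemma 10 (Reading).** For all $n$, $\;\mathsf{rd}_{r,j}\{\overline n/y\}\twoheadrightarrow\mathsf K^rF_j$.

All the $F_i$ with $i\le N+1$ use the same rule, which must therefore determine from $x=t_i$ which equation to execute. The index $i$ is recorded by the number of leading $\mathsf K$-cells in $t_i$. For $1\le j,h\le N$ define
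$$W_{j,h}=\begin{cases}\tau_{N-h+5}&\text{if }h=j\\ \tau_{N-h+6}&\text{if }h\ne j\end{cases}\qquad\qquad L_j=x\;y^{[15]}\;W_{j,1}\cdots W_{j,N}\,,$$
and for terms $M_1,\dots,M_N$ define
$$\mathsf{sel}(M_1,\dots,M_N)=\tau_0\;\tau_0\;(L_1\,M_1)\cdots(L_N\,M_N).$$
The term $L_j$ evaluates to $\mathsf T$ when $j=i$, which keeps $M_j$. Otherwise it evaluates to $\mathsf K\,\mathsf T$, which replaces $M_j$ by $\mathsf T$. Lemma 2 then absorbs the surplus occurrences of $\mathsf T$.

**Lemma 11 (Selection).** Let $1\le i\le N$, and let $\sigma$ be the substitution $\{t_i/x,\ \overline n/y\}$. Then
$$\mathsf{sel}(M_1,\dots,M_N)\,\sigma\twoheadrightarrow\mathsf T\,(M_i\,\sigma).$$

We can now complete the rule.

**Definition 12.** The *body* $E_i$ of the equation for $f_i$ is given by the following table.

| Right-hand side | Body $E_i$ |
|---|---|
| $\mathsf{id}$ | $\mathsf T\;y$ |
| $\mathsf{succ}$ | $\mathsf T\;(\mathsf T\;y)$ |
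| $\mathsf{pred}$ | $y\;(\mathsf K^3\mathsf T)\;\mathsf T\;(\mathsf K^6\mathsf T)\;\mathsf T\;y$ |
| $f_j\,;f_k$ | $F_j\;y\;F_k$ |
| $\mathsf{if}\ f_l\ \mathsf{then}\ f_j\ \mathsf{else}\ f_k$ | $F_l\;y\;(\mathsf T\,(\mathsf K^3F_j))\;\mathsf T\;(\mathsf K^5F_k)\;y$ |

Read each body as a formal applicative expression in $y$ and symbols $\mathsf K^rF_j$, with $\mathsf T$ standing for $F_{N+2}$. Every such symbol has $j\ge1$ and $r\le6$, so it has a reader. Replacing each symbol by its reader gives a term in $y$ alone. This term is an application, which we write as $B_i\,C_i$. The rule for $\mathsf A$ is
$$\mathsf A\,x\,y\;\to\;y\;\;\tau_3\;\;x\;\;\tau_5\;\;\mathsf{sel}(C_1,\dots,C_N)\;\;\mathsf{sel}(B_1,\dots,B_N).$$

The right-hand side has the shape (2) and contains only $x$ and $y$. So $\mathsf A$ is a proper combinator of order two, and it is computable from the program.

**Lemma 13 (Unfolding).** For $1\le i\le N$ and all $n$, we have $F_i\,\overline n\twoheadrightarrow E_i\{\overline n/y\}$, by a reduction whose first step contracts the redex $\mathsf A\,t_i\,\overline n$.

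**Theorem 14 (Simulation).** Let $1\le i\le N$.

1. If $f_i(n)\Downarrow m$, then $F_i\,\overline n\twoheadrightarrow\mathsf T\,\overline m$.
2. If $f_i(n)$ diverges, then no term $F_i\,\overline n\,Z_1\cdots Z_s$ with $s\ge 0$ has a βη-normal form.

Together with Proposition 6, this shows that $\mathsf K$, $\mathsf T$ and $\mathsf A$ compute any given partial recursive function. By compiling a universal function, we obtain one $\mathsf A$ that serves for all of them.

## 5 Undecidability

**Theorem 15 (Undecidability).** There is a proper combinator $\mathsf A$ of order two such that the following hold for applicative combinations $M$ of $\mathsf K$, $\mathsf T$ and $\mathsf A$.

1. Modulo any consistent λ-theory, it is undecidable whether $M=\mathsf K$.
2. For each of weak, β- and βη-conversion, deciding whether $M=\mathsf K$ is $\Sigma^0_1$-complete, and so is the word problem.
3. For each of weak, β- and βη-reduction, it is undecidable whether $M$ has a normal form.

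*Proof.* Let $(\varphi_e)$ be a standard numbering of the partial recursive functions, and $\langle-,-\rangle$ a recursive pairing. Compile a program for the universal function $\langle e,n\rangle\mapsto\varphi_e(n)$, and put
$$M_e=F_1\;\overline{\langle e,e\rangle}\;\;(\mathsf T\,(\mathsf K^3(\mathsf K\,\mathsf K)))\;\;\mathsf T\;\;(\mathsf K^5\mathsf K).$$
This term is computable from $e$. If $\varphi_e(e)=m$, then Theorem 14 and Lemma 2 give
$$M_e\twoheadrightarrow\overline m\;(\mathsf K^3(\mathsf K\,\mathsf K))\;\mathsf T\;(\mathsf K^5\mathsf K).$$
By Lemma 9, $M_e\twoheadrightarrow\mathsf K$ if $m=0$, and $M_e\twoheadrightarrow\mathsf K\,\mathsf K$ if $m>0$. If $\varphi_e(e)$ is undefined, then $M_e$ has no βη-normal form.

No consistent theory equates $\mathsf K$ with $\mathsf K\,\mathsf K$. Indeed, applying both to $Z$ and then to $\mathsf K$ would give $Z=\mathsf K\,\mathsf K$ for every term $Z$.

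(1) Suppose that equality with $\mathsf K$ is decidable in a consistent theory. Let $\varphi_c$ be the total function with $\varphi_c(e)=1$ if $M_e=\mathsf K$ in the theory, and $\varphi_c(e)=0$ otherwise. If $\varphi_c(c)=0$, then $M_c\twoheadrightarrow\mathsf K$, so $\varphi_c(c)=1$. If $\varphi_c(c)=1$, then $M_c\twoheadrightarrow\mathsf K\,\mathsf K$, so the theory equates $\mathsf K$ with $\mathsf K\,\mathsf K$. Both cases are contradictory.

(2) The three conversions are recursively enumerable, and each is contained in βη-conversion, which is consistent. By the three cases above, $M_e$ is convertible to $\mathsf K$ exactly when $\varphi_e(e)=0$. The set of such $e$ is $\Sigma^0_1$-complete.

(3) Each of the three reductions is confluent, and $\mathsf K$ is normal for each. Given a decision procedure for normalization, we could reject $M$ if it has no normal form, and otherwise search for its normal form and compare it with $\mathsf K$. This would contradict (2). ∎

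**Corollary 16.** The word problem for the proper combinators of order less than three is undecidable. Statman's conjecture is false.

**Remark 17.** By Legrand's theorem [5], the three combinators do not form a basis for the λ-calculus. Order three is therefore necessary for combinatory completeness, while order two suffices for universal computation. Since the word problem is decidable at order one [12], two is the least order at which it is undecidable.

## 6 Further work

The construction depends on $\mathsf K$ to discard the alternatives that are not selected, and we do not know whether the word problem is decidable for non-erasing combinators of order two. Nor do we know whether fewer than three combinators suffice. The pair $\mathsf K,\mathsf T$ alone is decidable, since every reduction step shrinks the term. Our combinator $\mathsf A$ is large, as it contains a universal program, and it would be interesting to replace it by a few familiar ones. Finally, the method does not address the word problem for $\mathsf S$ alone, where Waldmann [13] showed that normalization is decidable.

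## A Details for Section 3: Sequential programs

**Proposition 6 (restated).** For every partial recursive $\varphi$ there is a program such that $f_1(n)\Downarrow m$ if and only if $\varphi(n)=m$.

*Proof.* Every partial recursive function is computed by a register machine [6, 8]. It starts with its argument in register 1 and zero in the other registers, and it leaves its result in register 1. Its finitely many labelled instructions have three forms:

- increment register $r$ and go to $s'$;
- if register $r$ is positive, decrement it and go to $s'$, and otherwise go to $s''$;
- halt.

Let $p_r$ be the $r$-th prime, and code register contents $(v_r)$ by $\prod_r p_r^{v_r}$. For each prime $p$ that is needed, take the following equations, where a superscript denotes repeated composition.
$$\begin{aligned}
\mathit{zero}&=\mathsf{if}\ \mathsf{id}\ \mathsf{then}\ (\mathsf{pred}\,;\mathit{zero})\ \mathsf{else}\ \mathsf{id}\\
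\mathit{mul}_p&=\mathsf{if}\ \mathsf{id}\ \mathsf{then}\ (\mathsf{pred}\,;\mathit{mul}_p\,;\mathsf{succ}^p)\ \mathsf{else}\ \mathsf{id}\\
\mathit{div}_p&=\mathsf{if}\ \mathsf{id}\ \mathsf{then}\ (\mathsf{pred}^p\,;\mathit{div}_p\,;\mathsf{succ})\ \mathsf{else}\ \mathsf{id}\\
\mathit{rem}_p&=\mathsf{if}\ \mathsf{pred}^{p-1}\ \mathsf{then}\ (\mathsf{pred}^p\,;\mathit{rem}_p)\ \mathsf{else}\ \mathsf{id}\\
\mathit{exp}&=\mathsf{if}\ \mathsf{id}\ \mathsf{then}\ (\mathsf{pred}\,;\mathit{exp}\,;\mathit{mul}_2)\ \mathsf{else}\ \mathsf{succ}\\
\mathit{log}&=\mathsf{if}\ \mathit{rem}_2\ \mathsf{then}\ \mathit{zero}\ \mathsf{else}\ (\mathit{div}_2\,;\mathit{log}\,;\mathsf{succ})
\end{aligned}$$
By induction on $n$, the first five compute $0$, $pn$, $\lceil n/p\rceil$, $n\bmod p$ and $2^n$. For $n\ge1$, the last computes the exponent of $2$ in $n$.

For each label $s$, add the equation that corresponds to its form of instruction:
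$$g_s=\mathit{mul}_{p_r}\,;g_{s'}\qquad g_s=\mathsf{if}\ \mathit{rem}_{p_r}\ \mathsf{then}\ g_{s''}\ \mathsf{else}\ (\mathit{div}_{p_r}\,;g_{s'})\qquad g_s=\mathit{log}\,;\mathsf{id}.$$
Let $c$ code some register contents. We claim that $g_s(c)\Downarrow m$ if and only if the machine, started at $s$ with these contents, halts with result $m$.

From right to left, use induction on the length of the run. From left to right, use induction on the derivation. If $s$ is a halting instruction, then $m$ is the content of register 1. Otherwise, by determinism, the derivation contains a smaller one with result $m$ for the next configuration of the machine.

Finally, take $f_1=\mathit{exp}\,;g_{s_0}$, where $s_0$ is the initial label. ∎

## B Proofs for Section 4: The store

Primes on $X_1,\dots,X_4$ denote substitution instances of the terms in (2).

**Lemma 8 (restated).** For $0\le i\le N+1$ and $r\ge 5$, we have $F_i\,(\mathsf K^rM)\twoheadrightarrow\mathsf K^{r-5}M$ and $F_i\,Q\twoheadrightarrow\mathsf K^{6+i}F_{i+1}$.

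*Proof.* By (2), $F_i\,(\mathsf K^rM)$ reduces to $\mathsf K^rM$ applied to five arguments, and (1) gives the first claim. For the second, recall that $Q=\mathsf K\,F_0$. Then
$$\begin{aligned}
F_i\,Q&\to Q\;X_1'\;t_i\;X_2'\;X_3'\;X_4'\\
&\to F_0\;t_i\;X_2'\;X_3'\;X_4'\\
&\to t_i\;X_1''\;t_0\;X_2''\;X_3''\;X_4''\;X_2'\;X_3'\;X_4'\,.
\end{aligned}$$
Here $t_i=\mathsf K^{14+i}F_{i+1}$ has eight arguments, so (1) gives $\mathsf K^{6+i}F_{i+1}$. ∎

**Lemma 9 (restated).** We have $\overline n\,\overline n\twoheadrightarrow Q$. The term $\overline n\,(\mathsf K^3M)\,Z\,(\mathsf K^5M')$ reduces to $M$ if $n>0$, and to $M'$ if $n=0$.

*Proof.* Lemma 2 gives $\overline{n+1}\;\overline{n+1}\twoheadrightarrow\overline n\,\overline n$, and $\overline0\,\overline0=\mathsf K\,Q\,\overline0\to Q$. The first claim follows by induction. For the second,
$$\overline{n+1}\;(\mathsf K^3M)\;Z\;(\mathsf K^5M')\to(\mathsf K^3M)\;\overline n\;Z\;(\mathsf K^5M')\twoheadrightarrow M,$$
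and, using Lemma 8 for the last reduction,
$$\overline0\;(\mathsf K^3M)\;Z\;(\mathsf K^5M')\to Q\;Z\;(\mathsf K^5M')\to F_0\;(\mathsf K^5M')\twoheadrightarrow M'.\qquad∎$$

**Lemma 10 (restated).** For $1\le j\le N+2$ and $0\le r\le j+5$, we have $\mathsf{rd}_{r,j}\{\overline n/y\}\twoheadrightarrow\mathsf K^rF_j$.

*Proof.* By Lemma 9, the term reduces to $Q\,Q^{[p]}$. The first argument gives $Q\,Q\to F_0$. By Lemma 8 and (1), for $0\le i\le N+1$ and $0\le s\le i+6$,
$$F_i\;Q^{[i+7-s]}\twoheadrightarrow(\mathsf K^{i+6}F_{i+1})\;Q^{[i+6-s]}\twoheadrightarrow\mathsf K^sF_{i+1}.$$
Apply this with $s=0$ for $i=0,\dots,j-2$, and with $s=r$ for $i=j-1$. This uses exactly $1-r+\sum_{i<j}(i+7)=p$ arguments. ∎

**Lemma 11 (restated).** For $1\le i\le N$ and $\sigma=\{t_i/x,\ \overline n/y\}$, we have $\mathsf{sel}(M_1,\dots,M_N)\sigma\twoheadrightarrow\mathsf T\,(M_i\sigma)$.

*Proof.* Every reader $\tau_r$ that occurs in the $W_{j,h}$ has $r\le N+5$, so Lemma 10 applies to it. Fix $j$. Let $G=\mathsf T$ if $j=i$, and $G=\mathsf K\,\mathsf T$ otherwise. In both cases $W_{j,i}\sigma\twoheadrightarrow\mathsf K^{N-i+5}G$.

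In $L_j\sigma$, the head $t_i$ discards $14+i$ arguments. These are the fifteen numerals and $W_{j,1}\sigma,\dots,W_{j,i-1}\sigma$. Since $i+1\le N+1$, Lemma 8 applies to $F_{i+1}$, and
$$\begin{aligned}
L_j\sigma&\twoheadrightarrow F_{i+1}\;(\mathsf K^{N-i+5}G)\;(W_{j,i+1}\sigma)\cdots(W_{j,N}\sigma)\\
&\twoheadrightarrow(\mathsf K^{N-i}G)\;(W_{j,i+1}\sigma)\cdots(W_{j,N}\sigma)\\
&\twoheadrightarrow G .
\end{aligned}$$
So $(L_j\,M_j)\sigma$ reduces to $\mathsf T\,(M_i\sigma)$ if $j=i$, and to $\mathsf T$ otherwise. Since $\tau_0\sigma\twoheadrightarrow\mathsf T$, the whole term reduces to
$$\mathsf T\;\mathsf T\;\mathsf T^{[i-1]}\;(\mathsf T\,(M_i\sigma))\;\mathsf T^{[N-i]},$$
and Lemma 2 completes the proof. ∎

**Lemma 13 (restated).** For $1\le i\le N$, we have $F_i\,\overline n\twoheadrightarrow E_i\{\overline n/y\}$, starting with the redex $\mathsf A\,t_i\,\overline n$.

*Proof.* Let $\sigma=\{t_i/x,\ \overline n/y\}$. Contract the redex, and then apply Lemmata 10, 11, 9 and 2:
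$$\begin{aligned}
F_i\,\overline n&\to\overline n\;(\tau_3\sigma)\;t_i\;(\tau_5\sigma)\;(\mathsf{sel}(C_1,\dots,C_N)\sigma)\;(\mathsf{sel}(B_1,\dots,B_N)\sigma)\\
&\twoheadrightarrow\overline n\;(\mathsf K^3\mathsf T)\;t_i\;(\mathsf K^5\mathsf T)\;(\mathsf T\,(C_i\sigma))\;(\mathsf T\,(B_i\sigma))\\
&\twoheadrightarrow\mathsf T\;(\mathsf T\,(C_i\sigma))\;(\mathsf T\,(B_i\sigma))\\
&\to\mathsf T\;(B_i\sigma)\;(\mathsf T\,(C_i\sigma))\\
&\twoheadrightarrow(B_i\,C_i)\sigma .
\end{aligned}$$
By Lemma 10, each reader in $(B_i\,C_i)\sigma$ reduces to the term whose symbol it replaced. This gives $E_i\{\overline n/y\}$. ∎

**Theorem 14 (restated).** If $f_i(n)\Downarrow m$, then $F_i\,\overline n\twoheadrightarrow\mathsf T\,\overline m$. If $f_i(n)$ diverges, then no term $F_i\,\overline n\,Z_1\cdots Z_s$ has a βη-normal form.

*Proof.* The first claim is by induction on the derivation of $f_i(n)\Downarrow m$. By Lemma 13, it suffices to reduce $E_i\{\overline n/y\}$.

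- For $\mathsf{id}$ and $\mathsf{succ}$, this term is already $\mathsf T\,\overline n$ or $\mathsf T\,\overline{n+1}$, respectively.

- For $\mathsf{pred}$, use Lemma 9 with $M=\mathsf T$ and $M'=\mathsf K\,\mathsf T$. If $n>0$ we reach $\mathsf T\,\mathsf T\,\overline n\to\overline n\,\mathsf T\to\mathsf T\,\overline{n-1}$. If $n=0$ we reach $\mathsf K\,\mathsf T\,\mathsf T\,\overline0\to\mathsf T\,\overline0$.

- For a composition with $f_j(n)\Downarrow p$, the inductive hypothesis gives
$$F_j\,\overline n\,F_k\twoheadrightarrow\mathsf T\,\overline p\,F_k\to F_k\,\overline p .\tag{3}$$
Applying it again gives $F_k\,\overline p\twoheadrightarrow\mathsf T\,\overline m$.

- For a conditional with $f_l(n)\Downarrow p$, the inductive hypothesis and Lemmata 2 and 9 give
$$E_i\{\overline n/y\}\twoheadrightarrow\overline p\;(\mathsf K^3F_j)\;\mathsf T\;(\mathsf K^5F_k)\;\overline n\twoheadrightarrow\begin{cases}F_j\,\overline n&\text{if }p>0\\F_k\,\overline n&\text{if }p=0.\end{cases}\tag{4}$$
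The inductive hypothesis for the chosen branch finishes the case.

For the second claim, suppose that $f_i(n)$ diverges. Its equation is then a composition or a conditional. If the first call, $f_j(n)$ or $f_l(n)$ respectively, diverges, then $E_i\{\overline n/y\}$ has that call at its head. Otherwise the first claim gives reduction (3) or (4), and the call that it reaches must diverge.

In every case, Lemma 13 therefore yields a reduction
$$F_i\,\overline n\,Z_1\cdots Z_s\twoheadrightarrow F_{i'}\,\overline{n'}\,Z_1'\cdots Z_{s'}'$$
in which $f_{i'}(n')$ diverges and the first β-step contracts the leftmost redex. Repeating the argument produces a β-reduction with infinitely many leftmost steps.

A term with such a reduction has no β-normal form [1, Section 13.2]. A term has a βη-normal form if and only if it has a β-normal form [1, Section 15.1]. The claim follows. ∎
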